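\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wn}{\underline w_n}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\title{\textbf{Sharp Conditions for Posterior Consistency of the Tail Index in Kernel Mixture Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Lin and Dunson showed that many kernel mixture priors cannot learn a tail index. As a remedy they proposed a Pareto mixture whose leading weight is kept well above $1/\log n$, and studied it for second-order Pareto distributions. We find the exact condition on the prior of this weight under which the tail index is consistently estimated for all regular mixing priors. A beta prior may be truncated at $\wn$ if and only if $\wn=n^{-o(1)}$, and a fixed prior that is thin enough at zero needs no truncation. Consistency holds at every Pareto mixture with a positive tail index whose mixing distribution has some positive moment, with no second-order condition. For Dirichlet processes with polynomially tailed base densities we locate a second, much weaker threshold. We also show that the tail index of a plain homogeneous normalized random measure mixture is an explicit constant, for every kernel and base measure.
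\end{abstract}

\section{Introduction}
When data are heavy tailed, a density estimate is often used to extrapolate beyond the largest observation. It should then reproduce the tail index, the exponent $\alpha$ in a survival function $\overline F(x)=x^{-\alpha}L(x)$ with $L$ slowly varying. Consistency in total variation does not ensure this, because a component of arbitrarily small weight can change the exponent.

\citet{LLD19} began the study of this problem for the Bayesian kernel mixture
\begin{equation}\label{model1}
f(x)=\int k(x;\theta)\,\ud G(\theta).
\end{equation}
For location-scale kernels, with $G$ a normalized random measure with independent increments (NRMI), they gave conditions on the base measure under which all prior draws share one tail index. They then introduced a Pareto mixture with a separate leading component. Their consistency theorem for it (Theorem 10, in the numbering of the arXiv version, which we use throughout) has three main restrictions. The prior depends on $n$ and keeps the leading weight above a level $\wn\gg1/\log n$. The base measure decays at a prescribed rate near zero. The truth is a Pareto mixture of the form $\overline F_0(x)=Cx^{-\alpha}+O(x^{-\alpha(1+\beta)})$, so that its smallest exponent is an isolated atom.

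This leaves two questions. (i) Can a plain NRMI mixture ever have a random tail index? (ii) How strongly must the prior keep the leading weight away from zero, and for which true distributions does that suffice?

Theorem \ref{zeroone} answers (i) in the negative for all homogeneous NRMIs. Our main result, Theorem \ref{main}, answers (ii) with a condition that is necessary and sufficient over a class of regular priors. It lowers the truncation level to $n^{-o(1)}$, admits priors that do not depend on $n$, and removes both the second-order condition and the condition on the base measure near zero. Theorem \ref{dpthm} treats Dirichlet processes more finely. We use two assumptions that \citet{LLD19} do not make. One is a weak lower bound on the prior densities; Theorem \ref{thin} shows that their statement fails without such a bound. The other is a positive moment of the true mixing distribution, which concerns the lower endpoint of the data and not the tail.

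In the frequentist theory, the estimator of \citet{Hil75} is consistent under regular variation alone \citep{Mas82}, and second-order conditions serve to obtain rates \citep{HW85,CK15}. Bayesian results have required more. \citet{TJC24} obtain tail index contraction rates for a logistic Gaussian process prior, under a smoothness assumption that implies a second-order Pareto tail. \citet{PCG25} compute the tail index of certain normalized generalized gamma mixtures under the prior. Mixtures of heavy tailed kernels are used for inference by \citet{Tre08} and \citet{NB26}. We know of no earlier consistency theorem for the tail index of a nonparametric kernel mixture with a fixed prior.

Section \ref{prelim} fixes notation. Sections \ref{plain} and \ref{sharp} treat questions (i) and (ii), and Section \ref{disc} describes what remains open. All proofs are in Appendix \ref{app}.

\section{Preliminaries}\label{prelim}
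\subsection{Tail Index and Posterior Consistency}
Following \citet{LLD19}, the right tail index of a distribution $F$ is
\begin{equation}\label{tidef}
\alpha_+(F)=\liminf_{x\to\infty}\frac{-\log\overline F(x)}{\log x}
=\sup\Big\{s>0:\int x_+^s\,\ud F(x)<\infty\Big\},
\end{equation}
where $\sup\emptyset=0$. The second equality follows from Markov's inequality and integration by parts. Let ${\bf X}^n=(X_1,\dots,X_n)$ be i.i.d.\ from $F_0$, with law $P_0$, and let $\Pi_n(\cdot\mid{\bf X}^n)$ be the posterior under a prior $\Pi_n$.

\begin{definition}
The posterior is consistent for the tail index at $F_0$, where $\alpha_+(F_0)<\infty$, if
$\Pi_n(|\alpha_+(F)-\alpha_+(F_0)|\ge\eta\mid{\bf X}^n)\to0$ in $P_0$-probability for every $\eta>0$.
\end{definition}

\subsection{Normalized Random Measures}
Let $\{(J_i,\theta_i)\}$ be a Poisson process with intensity $\rho(\ud v)G_0(\ud\theta)$, where $G_0$ is a probability measure. Put
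\[
\Psi(s)=\int_0^\infty(1-e^{-sv})\rho(\ud v),
\]
and assume that $\Psi(1)<\infty$ and $\Psi(\infty):=\rho((0,\infty))=\infty$. The homogeneous NRMI with parameters $(\rho,G_0)$ is $\sum_iJ_i\delta_{\theta_i}/\sum_iJ_i$. The Dirichlet process (DP) has $\rho(\ud v)=av^{-1}e^{-v}\ud v$. The normalized generalized gamma process (NGGP) has $\rho(\ud v)\propto v^{-1-\kappa}e^{-\tau v}\ud v$, with $\kappa\in(0,1)$ and $\tau\ge0$.

\section{Tail Index of NRMI Mixture Models}\label{plain}

\begin{theorem}\label{zeroone}
In Model \eqref{model1}, let $k$ be any kernel and $G$ any homogeneous NRMI. Put $m_s(\theta)=\int x_+^sk(x;\theta)\,\ud x\in[0,\infty]$. Then almost surely under the prior, and hence under any posterior,
\[
\alpha_+(F)=\sup\Big\{s>0:\int\Psi(m_s(\theta))\,G_0(\ud\theta)<\infty\Big\}.
\]
\end{theorem}

The proof combines \eqref{tidef} with the known criterion for a random mean to be finite \citep{FT89,RLP03,NPW04}. In the setting of Theorems 4 and 5 of \citet{LLD19}, the constant is as follows.

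\begin{corollary}\label{lscor}
Let $k(x;\mu,\sigma)=\sigma^{-1}k((x-\mu)/\sigma)$, where $k$ has cdf $K$ and full support. Let $G_0$ have marginals $G_{0,\mu}$ and $G_{0,\sigma}$, with $G_{0,\mu}$ symmetric about zero. Almost surely:\\
(i) for a DP, $\alpha_+(F)=\alpha_+(K)$ if $\int\log(1+|\mu|+\sigma)\,\ud G_0<\infty$, and $\alpha_+(F)=0$ otherwise;\\
(ii) for a NGGP, $\alpha_+(F)=\min\{\alpha_+(K),\ \alpha_+(G_{0,\mu})/\kappa,\ \alpha_+(G_{0,\sigma})/\kappa\}$.
\end{corollary}

This settles the two cases left open there: a DP whose base measure has tails close to $1/\log x$, and a NGGP whose base measure has polynomial tails. For scale mixtures with a regularly varying base measure and a sufficiently light kernel, the value $\alpha_+(G_{0,\sigma})/\kappa$ is due to \citet{PCG25}.

\section{Sharp Conditions for Tail Index Consistency}\label{sharp}
\subsection{Pareto Mixtures with a Leading Component}
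A probability measure $Q$ on $(0,\infty)$ defines the Pareto mixture $\overline F_Q(x)=\int x^{-u}\ud Q(u)$, $x\ge1$, whose tail index is $\inf\supp Q$. We take the true mixing distribution from
\[
\mathcal Q=\Big\{Q_0:\ \alpha_0:=\inf\supp Q_0>0,\ \int u^r\ud Q_0(u)<\infty\text{ for some }r>0\Big\}.
\]
Nothing is assumed about $Q_0$ near $\alpha_0$. For example, a shifted gamma distribution gives $\overline F_0(x)=x^{-\alpha_0}(1+\log x)^{-s}$, which is not second-order Pareto.

The prior of \citet{LLD19} is
\begin{equation}\label{parmix}
Q=w\,\delta_{\alpha_1}+(1-w)\,H(\cdot-\alpha_1),
\end{equation}
so that $\alpha_+(F_Q)=\alpha_1$. Its three components are independent:
\begin{itemize}
\item $\alpha_1$ has law $G_\alpha$ conditioned on $(0,\overline\alpha_n]$, where $\overline\alpha_n\to\infty$;
\item $w$ has law $G_{w,n}$, which is $G_w$ conditioned on $[\wn,1]$, where $\wn$ is nonincreasing and tends to zero;
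\item $H$ is a homogeneous NRMI on $(0,\infty)$ with parameters $(\rho,H_0)$.
\end{itemize}
Here $G_w$ is any distribution on $(0,1]$ with $G_w(x):=G_w((0,x])>0$ for all $x>0$. We allow $\overline\alpha_n\equiv\infty$ and $\wn\equiv0$, in which case the prior does not depend on $n$.

\subsection{A Necessary and Sufficient Condition}
We call the prior regular if it satisfies the following condition.

\medskip
\noindent (R) $G_\alpha$ and $H_0$ have positive continuous densities on $(0,\infty)$. For some $A<\infty$, the density of $H_0$ satisfies $h_0(u)\ge\exp(-u^A)$ for large $u$, and $\rho(\ud v)\ge\exp(-v^A)\ud v$ for large $v$.

\medskip
\noindent This covers every DP and NGGP with a gamma, inverse gamma, Weibull, lognormal or half-Cauchy base measure. The condition on the leading weight is the following.

\medskip
\noindent (W) For every $\delta>0$, $G_w([\wn,n^{-\delta}])\le e^{-n}$ for all large $n$.

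\medskip
\noindent For counterexamples we use $Q^\circ=\frac34\sum_{j\ge0}4^{-j}\delta_{2^j}\in\mathcal Q$. Its Pareto mixture has a bounded density and survival function $\frac34x^{-1}+O(x^{-2})$.

\begin{theorem}\label{main}
Consider Model \eqref{parmix}.\\
(a) If (W) holds, then for every regular prior the posterior is consistent for the tail index at every $Q_0\in\mathcal Q$.\\
(b) If (W) fails, then for every $G_\alpha$ and $\rho$ as in (R), there is an $H_0$ as in (R) for which the posterior is inconsistent for the tail index at $Q^\circ$.
\end{theorem}

If $G_w$ is a beta distribution, (W) is equivalent to $\log(1/\wn)=o(\log n)$. In comparison, \citet{LLD19} require $\wn\gg\overline\alpha_n/\log n$. If $\wn\equiv0$, (W) says that $G_w(x)\le\exp(-x^{-p})$ near zero for every $p$. Thus a single fixed prior is consistent on all of $\mathcal Q$.

\begin{remark}
The difficulty is to exclude a light component to the left of $\alpha_0$. When $Q_0$ has no atom at $\alpha_0$, the prior forces an atom into the fit, and even a well placed atom may cost far more likelihood than the usual complexity term. We therefore compare the two costs directly. Lemma \ref{core} shows that a small weight placed below $\alpha_0-\eta$ costs arbitrarily many times more than the same weight placed just below $\alpha_0$, whatever the shape of $Q_0$. Its proof uses first-order conditions and sign counting, tools that are familiar from maximum likelihood for mixtures \citep{Jew82,Lin83,LR93}.
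\end{remark}

The lower bound on $h_0$ in (R) cannot be omitted, however slowly $\wn$ decreases.

\begin{theorem}\label{thin}
For every $G_w$, $\wn$ and $\overline\alpha_n$, and every $G_\alpha$ and $\rho$ as in (R), there is an $H_0$ with a positive continuous density, satisfying $h_0(u)=O(u)$ as $u\to0$, such that $\Pi_n(|\alpha_1-1|<1/16\mid{\bf X}^n)\to0$ in probability under $Q^\circ$.
\end{theorem}

\begin{remark}
Take a DP, a uniform $G_w$, $\wn=(\log n)^{-1/3}$ and $\overline\alpha_n=(\log n)^{1/2}$. The example then meets all hypotheses of Theorem 10 of \citet{LLD19}, so that theorem needs an additional assumption. Their tests, on sieves that change with $n$, have error bounds of order $e^{-o(n)}$, whereas Schwartz's argument needs $e^{-cn}$ when only Kullback--Leibler support is known. Theorem \ref{main}(a) establishes their conclusion for regular priors and $Q_0\in\mathcal Q$.
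\end{remark}

\subsection{Dirichlet Processes with a Fixed Prior}
Much less than (W) is needed for a DP whose base density has a polynomial tail. The relevant quantity is
\[
\Lambda(x)=\log\{G_w(x)/G_w(x/2)\}.
\]

\begin{theorem}\label{dpthm}
In Model \eqref{parmix}, let $\wn\equiv0$, let $H$ be a DP, and let $G_\alpha$ be as in (R). Let $\mathcal H$ be the class of base measures with a positive continuous density such that $h_0(u)\ge u^{-A}$ for some $A$ and all large $u$.\\
(a) If $\Lambda(x)/\log^3(1/x)\to\infty$ as $x\to0$, then the posterior is consistent for the tail index for every $H_0\in\mathcal H$ and $Q_0\in\mathcal Q$.\\
(b) If $\Lambda(x)=O\big(\log^3(1/x)/\log\log(1/x)\big)$, then it is inconsistent for some $H_0\in\mathcal H$ and $Q_0\in\mathcal Q$.
\end{theorem}

For $G_w(x)=\exp\{-\log^p(1/x)\}$, the transition is therefore at $p=4$. An inverse gamma prior on the odds $w/(1-w)$ falls under (a). Beta and logit-normal priors on $w$ fall under (b).

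\section{Discussion}\label{disc}
A homogeneous NRMI mixture with fixed hyperparameters never learns the tail index. A separate leading component repairs this for all regular priors exactly when (W) holds. The proofs for Section \ref{sharp} use only that a known transformation of the data is a mixture of exponentials. They apply unchanged, for instance, to the Lomax kernel with survival function $(1+x)^{-u}$.

Several questions remain. Our negative results choose the base measure, and for one particular $H_0$ a weaker condition on $G_w$ may suffice. Theorem \ref{dpthm} does not decide the case $p=4$. We do not know whether the moment condition in $\mathcal Q$ can be removed. Finally, we have not treated contraction rates, or true distributions that are not Pareto mixtures.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}

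\section{Technical Proofs}\label{app}

\noindent{\bf Proof of Theorem \ref{zeroone}:}\\
We have $\int x_+^s\ud F=\sum_iJ_im_s(\theta_i)/\sum_iJ_i$. By Campbell's theorem \citep[Section 3.2]{Kin93}, the numerator is a.s.\ finite if $\iint\min\{1,vm_s(\theta)\}\rho(\ud v)G_0(\ud\theta)<\infty$, and a.s.\ infinite otherwise. This remains true when $G_0(m_s=\infty)>0$, since that set then contains some $\theta_i$ almost surely. As $\min(1,y)/2\le1-e^{-y}\le\min(1,y)$, the criterion is equivalent to $\int\Psi(m_s)\ud G_0<\infty$. Finiteness of moments is monotone in $s$, so it suffices to apply this to rational $s$ in \eqref{tidef}. The posterior is absolutely continuous with respect to the prior. \hfill$\blacksquare$

\medskip
\noindent{\bf Proof of Corollary \ref{lscor}:}\\
Here $m_s=E(\mu+\sigma Y)_+^s$ with $Y\sim K$, which is infinite for $s>\alpha_+(K)$. For $s<\alpha_+(K)$ we have $0<EY_+^s<\infty$, and therefore
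\[
\overline K(0)\mu_+^s\le m_s\le C(\mu_+^s+\sigma^s),\qquad \sigma^s\le C(m_s+\mu_-^s).
\]
The function $\Psi$ is increasing and subadditive, and $\mu_+$ and $\mu_-$ have the same law. Hence $\Psi(m_s)$ is $G_0$-integrable if and only if both $\Psi(\mu_+^s)$ and $\Psi(\sigma^s)$ are. It remains to note that, as $y\to\infty$, $\Psi(y)\asymp\log y$ for a DP and $\Psi(y)\asymp y^\kappa$ for a NGGP. \hfill$\blacksquare$

\subsection{Notation and Basic Bounds}
From now on we use the observations $T_i=\log X_i$. For a finite signed measure $Q$ on $(0,\infty)$, put
\[
k_u(t)=ue^{-ut},\qquad f_Q(t)=\int k_u(t)\,\ud Q(u),\qquad t>0,
\]
and write $f_0=f_{Q_0}$. For finite positive measures define
\[
d^2(P,Q)=\int(\sqrt{f_P}-\sqrt{f_Q})^2,\quad
\chi^2(P,Q)=\int\frac{(f_P-f_Q)^2}{f_Q},\quad
\KL(P,Q)=\int f_P\log\frac{f_P}{f_Q}.
\]
Always $d^2\le\chi^2$. For probability measures, $d^2\le\KL$ and $\|f_P-f_Q\|_1\le2d$. The constants $c,C>0$ may change from line to line.

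Let $P$ be a probability measure on $[\alpha_0,\infty)$, $Q$ a finite measure, $x<\alpha_0$ and $v\in(0,1]$. Then
\begin{equation}\label{tail}
Q((0,x])\ge v\quad\Longrightarrow\quad d^2(P,Q)\ge(v/4)^{\alpha_0/(\alpha_0-x)}.
\end{equation}
To see this, choose $t$ with $ve^{-xt}=4e^{-\alpha_0t}$. Then $\int_t^\infty f_Q\ge4e^{-\alpha_0t}$ and $\int_t^\infty f_P\le e^{-\alpha_0t}$, so the triangle inequality in $L^2(t,\infty)$ gives $d^2\ge e^{-\alpha_0t}$.

Let $Z_n(B)=\int_B\prod_{i\le n}(f_Q/f_0)(T_i)\,\ud\Pi_n$, and let $Z_n$ be the integral over the whole space. The posterior probability of $B$ is $Z_n(B)/Z_n$. The following bounds are standard \citep{GV17}; the third is the argument of \citet{Wal04}.

\begin{lemma}\label{lik}
(i) $P_0\{Z_n(B)>n\Pi_n(B)\}\le1/n$.\\
(ii) If $\KL(Q_0,Q)\le c$ on $B$, then $P_0\{Z_n<\Pi_n(B)e^{-\lambda(nc+1)}\}\le1/\lambda$ for $\lambda\ge1$.\\
(iii) If $Q\in\mathcal C$ on $B$, where $\mathcal C$ is closed under mixtures and $d^2(Q_0,\cdot)\ge c$ on $\mathcal C$, then
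$P_0\{Z_n(B)>\Pi_n(B)e^{-nc/2}\}\le e^{-nc/4}$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lik}:}\\
Assume $\Pi_n(B)>0$. Each part follows from Markov's inequality. For (i), $EZ_n(B)=\Pi_n(B)$. For (ii), let $Y=\log\{\Pi_n(B)/Z_n(B)\}$. Jensen's inequality gives $EY\le nc$, and $EY_-\le Ee^{-Y}=1$, so $EY_+\le nc+1$. For (iii), the $i$th observation multiplies the integral over $B$ by $(f_{\overline Q}/f_0)(T_i)$, where $\overline Q\in\mathcal C$ depends only on earlier observations. Hence $E\sqrt{Z_n(B)}\le\sqrt{\Pi_n(B)}\,(1-c/2)^n$. \hfill$\blacksquare$

\medskip
We always apply (iii) to sets $\mathcal C$ defined by a bound on the $Q$-mass of an interval.

Call $P$ an \emph{$\epsilon$-reduction} of $Q_0$ if it is finitely supported and is the image of $Q_0$ under a map $u\mapsto u'\in[\alpha_0,u]$ with $\int\log(u/u')\ud Q_0\le\epsilon$. Every reduction satisfies $P([\alpha_0,y])\ge Q_0([\alpha_0,y])>0$ for $y>\alpha_0$. In particular $f_P(t)\ge ce^{-5\alpha_0t/4}$, and so
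\begin{equation}\label{chi}
\int k_b^2/f_P\le C\qquad(3\alpha_0/4\le b\le\alpha_0),
\end{equation}
with $C$ depending only on $Q_0$. Since $k_{u'}\ge(u'/u)k_u$, convexity gives $\KL(Q_0,P)\le\epsilon$ and $\|f_0-f_P\|_1\le2\epsilon$. Using $\log y\le y-1$, we obtain for every probability measure $Q'\ge P/4$ that
\begin{equation}\label{klchi}
\KL(Q_0,Q')\le\epsilon+\int f_0\Big(\frac{f_P}{f_{Q'}}-1\Big)\le\chi^2(P,Q')+7\epsilon .
\end{equation}

\subsection{The Cost of a Misplaced Component}

\begin{lemma}\label{signs}
Let $g\not\equiv0$ be bounded and continuous on $(0,\infty)$, with at most $N$ sign changes. Then $\hat g(u)=\int_0^\infty e^{-ut}g(t)\ud t$ has at most $N$ zeros in $(0,\infty)$, counted with multiplicity. If it has $N$ zeros $s_1,\dots,s_N$, then $\hat g(u)/\prod_i(s_i-u)$ is the Laplace transform of a nonzero function of constant sign.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{signs}:}\\
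The case $N=0$ is clear. If $\hat g(s)=0$, put $g_1(t)=e^{st}\int_t^\infty e^{-sy}g(y)\ud y$. This function is bounded, with $g_1(0)=0$ and $g_1'=sg_1-g$, so $\hat g_1(u)=\hat g(u)/(s-u)$. The function $e^{-st}g_1(t)$ vanishes at $0$ and at $\infty$, and has derivative $-e^{-st}g(t)$. By the mean value theorem, $g_1$ has at most $N-1$ sign changes. The claim follows by induction. \hfill$\blacksquare$

\begin{lemma}\label{core}
Let $Q_0\in\mathcal Q$, $\eta\in(0,\alpha_0/2)$ and $M\ge1$. There are $b\in[3\alpha_0/4,\alpha_0)$, $W_0\in(0,1/4)$ and $C_0$ with the following property. For every reduction $P$ of $Q_0$ and every $W\in(0,W_0]$, there is a number $D\in[W^{C_0},C_0W^2]$ such that:\\
(i) for every $v\in(0,W/2]$ there is a finitely supported probability measure $R_v$ on $[\alpha_0,\infty)$ for which $Q_v=v\delta_b+(1-v)R_v$ satisfies $Q_v\ge P/4$ and $\chi^2(P,Q_v)\le2D$;\\
(ii) $d^2(P,Q)\ge MD$ for every probability measure $Q$ with $Q((0,\alpha_0-\eta])\ge W/8$.
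\end{lemma}

\noindent{\bf Proof of Lemma \ref{core}:}\\
Choose $\eta'\in(0,\eta/2]$ so that $M_0:=\eta^2/(16\eta'^2)\ge16(2M+20)$, and put $b=\alpha_0-\eta'$. Below, ``small $W$'' is always uniform in $P$.

\smallskip
\noindent{\bf Step 1}: A projection. Over finite measures $R\ge0$ on $[\alpha_0,\infty)$, consider
\[
D=\min_R\chi^2(P,Q^*),\qquad Q^*=P/2+W\delta_b+R .
\]
The choice $R=P/2$ and \eqref{chi} give $D\le CW^2$. By \eqref{tail}, $D\ge(W/4)^{\alpha_0/\eta'}$. Thus $D$ lies in the stated range. The total mass $z$ of $Q^*$ satisfies $(z-1)^2/z\le\chi^2(P,Q^*)$ by the Cauchy--Schwarz inequality, so a minimizing sequence has a vaguely convergent subsequence. Along it the densities converge pointwise, because $k_u(t)\to0$ as $u\to\infty$. By Fatou's lemma the minimum is attained. Fix a minimizer $R$ and write $f^*=f_{Q^*}$. For small $W$ we have $z\le2$.

For (i), note that $\int f_P^2/f^*=D+2-z$, whence $\chi^2(P,Q^*/z)=zD-(z-1)^2\le2D$. Take $Q_v=(1-s)P+sQ^*/z$ with $s=vz/W\le1$. This measure has mass $v$ at $b$, dominates $P/4$, and satisfies $\chi^2(P,Q_v)\le2D$ by convexity. Step 2 shows that its support is finite.

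\smallskip
\noindent{\bf Step 2}: The gradient and its zeros. Put
\[
g=1-(f_P/f^*)^2\in[-3,1],\qquad \varphi(u)=\int gk_u=u\hat g(u).
\]
Differentiating the objective along $R+\lambda\delta_u$ and along $(1+\lambda)R$ gives
\begin{equation}\label{kkt}
\varphi\ge0\text{ on }[\alpha_0,\infty),\qquad\varphi=0\text{ on }\supp R .
\end{equation}
The sign of $g$ is that of $f_\sigma$, where $\sigma=Q^*-P=W\delta_b+R-P/2$. Also $g(t)\to1$ as $t\to\infty$, since $b<\alpha_0$.

The operator $\prod_{y\in\supp P}(\ud/\ud t+y)^2$ maps $f_\sigma$ to $\int\prod_y(y-u)^2k_u\,\ud\sigma(u)>0$. By Rolle's theorem, $f_\sigma$ has finitely many zeros. Lemma \ref{signs} and \eqref{kkt} then show that $R$ is finitely supported.

Let $s_1<\dots<s_m$ be the atoms of $R$ in $(\alpha_0,\infty)$. The atoms of $\sigma$ can be positive only at $b$, $\alpha_0$ and the $s_i$, so their ordered sequence has at most $2m+1$ sign changes. Descartes' rule states that a finite exponential sum has no more real zeros than its ordered coefficients have sign changes \citep[Part V]{PS76}. Hence $g$ has at most $2m+1$ sign changes.

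Now $g$ is analytic at $0$, so $g(t)\sim\gamma t^l$ as $t\downarrow0$ for some $\gamma\ne0$ and integer $l\ge0$. Then $\varphi(u)\sim\gamma\,l!\,u^{-l}$ as $u\to\infty$, and \eqref{kkt} forces $\gamma>0$. Being positive near both $0$ and $\infty$, $g$ has at most $2m$ sign changes. By \eqref{kkt}, each $s_i$ is a zero of $\varphi$ of multiplicity at least two. Lemma \ref{signs} therefore gives
\begin{equation}\label{factor}
\varphi(u)=uL(u)\prod_{i=1}^m(s_i-u)^2,\qquad u>0,
\end{equation}
with $L$ positive and decreasing. In particular, $\varphi\ge0$ on all of $(0,\infty)$, and $R(\{\alpha_0\})=0$.

\smallskip
\noindent{\bf Step 3}: For small $W$, we have $m\ge1$ and $s_1\le\alpha_0+\eta'$. Suppose otherwise, and put $S(t)=\int_t^\infty f_P$. Then
\[
S(t)\ge Q_0([\alpha_0,\alpha_0+\eta'/2])\,e^{-(\alpha_0+\eta'/2)t},\qquad
\int_t^\infty f^*\le S(t)/2+W+2e^{-(\alpha_0+\eta')t}.
\]
For a fixed large $t$ and all small $W$, the last expression is at most $3S(t)/4$. Then $D\ge(1-\sqrt{3/4})^2S(t)\ge c$, contradicting $D\le CW^2$. It follows from \eqref{factor} that
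\begin{equation}\label{gain}
\frac{\varphi(u)}{\varphi(b)}\ge\frac14\Big(\frac{s_1-u}{s_1-b}\Big)^2\ge M_0
\qquad(\alpha_0/4\le u\le\alpha_0-\eta).
\end{equation}

\smallskip
\noindent{\bf Step 4}: Proof of (ii). If $Q((0,\alpha_0/4])\ge W/16$, then \eqref{tail} gives $d^2(P,Q)\ge(W/64)^{4/3}$, which exceeds $MD$ for small $W$. Otherwise $Q([\alpha_0/4,\alpha_0-\eta])\ge W/16$. By \eqref{kkt},
\[
W\varphi(b)-\frac12\int\varphi\,\ud P=\int g\,(f^*-f_P)=\int\frac{(f^*-f_P)^2(f^*+f_P)}{(f^*)^2}\ge D .
\]
Thus $W\varphi(b)\ge D$ and $\int\varphi\,\ud P\le2W\varphi(b)$. Since $\varphi\ge0$, \eqref{gain} yields
\[
\int g\,(f_Q-f_P)=\int\varphi\,\ud(Q-P)\ge(M_0/16-2)W\varphi(b)\ge(2M+18)D .
\]
On the other hand, $f_P\le2f^*$ implies $\int g^2f_P\le18D$. Write $f_Q-f_P=e^2+2e\sqrt{f_P}$ with $e=\sqrt{f_Q}-\sqrt{f_P}$. With $d=d(P,Q)$ and $g\le1$, this gives
\[
\int g\,(f_Q-f_P)\le d^2+2d\sqrt{18D}\le2d^2+18D .
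\]
Hence $d^2\ge MD$. \hfill$\blacksquare$

\subsection{Prior Mass and Consistency}

\begin{lemma}\label{mass}
Let $\rho$ be as in (R), let $0<b\le\overline\alpha_n$ and $0<\epsilon<\min(1,b)/4$, and let $Q'=v\delta_b+(1-v)\sum_{i=1}^Np_i\delta_{u_i}$ be a probability measure with all $u_i>b+\epsilon$. Given $w=v$, the prior probability that $\KL(Q_0,Q)\le\KL(Q_0,Q')+C\epsilon$ is at least
\[
e^{-\xi}\,G_\alpha([b-\epsilon,b])\prod_{i=1}^NH_0([u_i-b-\epsilon,u_i-b]).
\]
Here $\xi=(N/\epsilon)^C$ in general and $\xi=CN\log(N/\epsilon)$ for a DP, and $C$ depends only on $\rho$ and $b$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{mass}:}\\
Let $A_i=[u_i-b-\epsilon,u_i-b]$. For $s>0$ put $V=Ns/\epsilon$ and $B_i=(Vp_i+s,Vp_i+2s]$. Consider the event that the Poisson process defining $H$ has $N$ distinct points, the $i$th in $B_i\times A_i$, and that all other jumps sum to at most $s$. On this event the chosen points are exactly those with jumps above $s$, so there are at most $N!$ ordered choices. By the multivariate Mecke formula \citep[Theorem 4.4]{LP17}, the event has probability at least
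\[
\frac1{N!}\Pr\Big(\sum_jJ_j\le s\Big)\prod_{i=1}^N\rho(B_i)H_0(A_i).
\]
In general, take $s$ to be a large constant. Then $\Pr(\sum_jJ_j\le s)\ge1/2$ and $\rho(B_i)\ge\exp\{-(V+2s)^A\}$. For a DP, take $s=\epsilon/N$. Then $V=1$, $\Pr(\sum_jJ_j\le s)\ge cs^a$ and $\rho(B_i)\ge cs$. These give the two values of $\xi$.

On the event, the jumps sum to at most $V(1+3\epsilon)$, so $H\ge(1-3\epsilon)\sum_ip_i\delta_{z_i}$ for some $z_i\in A_i$. If also $\alpha_1\in[b-\epsilon,b]$, then $\alpha_1+z_i\in[u_i-2\epsilon,u_i]$. Since $k_{u'}\ge(u'/u)k_u$ for $u'\le u$, we get $f_Q\ge(1-3\epsilon)(1-2\epsilon/b)f_{Q'}$ everywhere. \hfill$\blacksquare$

\begin{lemma}\label{twoside}
Assume (R), and let $Q_0\in\mathcal Q$, $\eta\in(0,\alpha_0/2)$, $M\ge1$ and $\overline\alpha_n\ge\alpha_0$. There are $W_0$ and $C_0$ such that, for all $W\in(0,W_0]$ and all small $\epsilon$, some $D=D(W,\epsilon)\in[W^{C_0},C_0W^2]$ satisfies:\\
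(i) given $w=v\le W/2$, the prior probability that $\KL(Q_0,Q)\le2D+C_0\epsilon$ is at least $e^{-\zeta(\epsilon)}$;\\
(ii) $d^2(Q_0,Q)\ge MD-C_0\epsilon$ whenever $Q((0,\alpha_0-\eta])\ge W/8$.\\
Here $\zeta(\epsilon)=\epsilon^{-C_0}$. For a DP with $H_0\in\mathcal H$, one may take $\zeta(\epsilon)=C_0\log^3(1/\epsilon)$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{twoside}:}\\
Take $r\le1$ with $\int u^r\ud Q_0<\infty$, and let $U=C\epsilon^{-1/r}$ with $C$ large. Round $\min(u,U)$ down to the grid $\{\alpha_0(1+j\epsilon/2):j\ge0\}$. Since $\log(u/U)\le(u/U)^r/r$, the image $P$ of $Q_0$ is an $\epsilon$-reduction. Apply Lemma \ref{core} to $P$, with $2M$ in place of $M$. Part (ii) follows from $d^2(Q_0,Q)\ge d^2(P,Q)/2-d^2(Q_0,P)$.

For (i), let $R_v'$ and $Q_v'$ be the images of $R_v$ and $Q_v$ under $u\mapsto\min(u,U)$. Then $Q_v'\ge P/4$, and $f_{Q_v'}(t)\ge f_{Q_v}(t)$ for $t\ge1/U$. Moreover $P_0(T_1<1/U)\le U^{-r}\int u^r\ud Q_0\le\epsilon$. The middle term of \eqref{klchi} thus increases by at most $4\epsilon$ when $Q_v$ is replaced by $Q_v'$, and $\KL(Q_0,Q_v')\le2D+11\epsilon$.

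Next we reduce the number of atoms, by a one-sided form of the moment matching of \citet{GV01}. We use Gauss--Radau quadrature with a node at the left endpoint \citep[Section 1.4]{Gau04}. For a finite measure $\mu$ on $[y,2y]$ and $l\ge1$, it provides a measure $\mu'\ge0$ on $[y,2y]$ with at most $l+1$ atoms and the same moments up to order $2l$, such that $\int\psi\,\ud\mu'\ge\int\psi\,\ud\mu$ whenever $\psi^{(2l+1)}\le0$. (If $\mu$ already has at most $l+1$ atoms, take $\mu'=\mu$.)

Apply this to $\ud\mu=u\,\ud R_v'(u)$ on each block $[2^j\alpha_0,2^{j+1}\alpha_0)$, and let $R''$ be the sum of the measures $u^{-1}\ud\mu'(u)$. Taking $\psi(u)=e^{-ut}$ gives $f_{R''}\ge f_{R_v'}$. On $[y,2y]$, the Taylor polynomial of $1/u$ of degree $2l$ at $3y/2$ has relative error at most $3^{-2l-1}$. So with $l=O(\log(1/\epsilon))$, the mass of $R''$ is at most $1+\epsilon$, and it has $N=O(\log^2(1/\epsilon))$ atoms, all in $[\alpha_0,2U]$. Replacing $R_v'$ by the normalization of $R''$ increases the Kullback--Leibler divergence by at most $\epsilon$.

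Finally, apply Lemma \ref{mass} to the resulting measure. We have $G_\alpha([b-\epsilon,b])\ge c\epsilon$. Each $H_0$-factor is at least $c\epsilon\exp\{-(2U)^A\}$ under (R), and at least $c\epsilon U^{-A}$ if $H_0\in\mathcal H$. This gives both forms of $\zeta$, after enlarging $C_0$. \hfill$\blacksquare$

\medskip
\noindent{\bf Proof of Theorems \ref{main}(a) and \ref{dpthm}(a):}\\
Lemma \ref{twoside}(i), with $W$ and $\epsilon$ small and fixed, shows that every Kullback--Leibler neighborhood of $Q_0$ has prior mass bounded away from zero for large $n$. By Lemma \ref{lik}(ii),
\begin{equation}\label{subexp}
P_0(Z_n\ge e^{-cn})\to1\quad\text{for every }c>0 .
\end{equation}
Fix $\eta\in(0,\alpha_0/2)$ and $\lambda\ge1$, and apply Lemma \ref{twoside} with $M=10\lambda+1$. We show that the posterior mass of $\{|\alpha_1-\alpha_0|\ge\eta\}$ is $o(1)$ outside an event of probability $2/\lambda+o(1)$. This suffices, as $\lambda$ is arbitrary.

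\smallskip
\noindent{\bf Step 1}: Well separated alternatives. If $Q((0,\alpha_0+\eta))=0$, then $\int_t^\infty f_Q\le e^{-(\alpha_0+\eta)t}\le\frac14\int_t^\infty f_0$ for a fixed large $t$, so $d(Q_0,Q)\ge c$. By \eqref{tail}, the same holds if $Q((0,\alpha_0-\eta])\ge W_0/2$. Lemma \ref{lik}(iii) and \eqref{subexp} therefore dispose of $\{\alpha_1\ge\alpha_0+\eta\}$ and of $\{\alpha_1\le\alpha_0-\eta,\ w>W_0/2\}$.

\smallskip
\noindent{\bf Step 2}: Intermediate weights. Let $\epsilon_n=n^{-1/(C_0+1)}$ for Theorem \ref{main}, and $\epsilon_n=1/n$ for Theorem \ref{dpthm}. Put
\[
\zeta_n=\zeta(\epsilon_n)+C_0n\epsilon_n+\log^2n .
\]
Then $\zeta_n\le n^{1-c}$ for large $n$ in both cases, and $\zeta_n=O(\log^3n)$ in the second. For $j\ge0$ define
\[
W_j=2^{-j}W_0,\qquad D_j=D(W_j,\epsilon_n),\qquad I_j=(W_j/8,W_j/2],
\]
and let $J$ be the first $j$ with $nD_j<\zeta_n$. The bounds on $D_j$ imply that, for large $n$, $1\le J\le C\log n$ and $W_J\le n^{-\delta}$, with $\delta>0$ fixed.

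Choose the nonrandom index $j<J$ that maximizes $G_{w,n}(I_j)e^{-4\lambda nD_j}$. Since $nD_j\ge\zeta_n$, Lemmas \ref{twoside}(i) and \ref{lik}(ii), applied to this one index, show that with probability at least $1-1/\lambda$,
\begin{equation}\label{den}
Z_n\ge\max_{j<J}G_{w,n}(I_j)\,e^{-4\lambda nD_j}.
\end{equation}
Let $B_j=\{\alpha_1\le\alpha_0-\eta,\ w\in I_j\}$ for $j<J$. On $B_j$, $Q$ belongs to the set $\{Q((0,\alpha_0-\eta])\ge W_j/8\}$, on which $d^2(Q_0,Q)\ge10\lambda D_j$ by Lemma \ref{twoside}(ii). By Lemma \ref{lik}(iii), outside an event of probability $Je^{-\log^2n}$,
\[
Z_n(B_j)\le G_{w,n}(I_j)\,e^{-5\lambda nD_j}\qquad\text{for all }j<J .
\]
Together with \eqref{den}, this bounds the posterior mass of
$\bigcup_{j<J}B_j=\{\alpha_1\le\alpha_0-\eta,\ W_J/4<w\le W_0/2\}$ by $Je^{-\log^2n}=o(1)$.

\smallskip
\noindent{\bf Step 3}: Small weights. It remains to treat $B=\{w\le W_J/4\}$. Under (W), $\Pi_n(B)\le2e^{-n}$ for large $n$. Lemma \ref{lik}(i) and \eqref{subexp} then complete the proof of Theorem \ref{main}(a).

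For Theorem \ref{dpthm}(a), put $x_n=W_J/2\le n^{-\delta}$. Since $nD_J<\zeta_n$, Lemmas \ref{twoside}(i) and \ref{lik}(ii) give $Z_n\ge G_w(x_n)e^{-4\lambda\zeta_n}$ with probability at least $1-1/\lambda$. By Lemma \ref{lik}(i), outside a further event of probability $1/n$, the posterior mass of $B$ is at most $n\exp\{4\lambda\zeta_n-\Lambda(x_n)\}\to0$. \hfill$\blacksquare$

\subsection{Inconsistency}
The counterexamples rest on the fact that atoms on a geometric lattice can be located accurately. For $y\ge1$ write $E_y=[y-1/16,y+1/16]$.

\begin{lemma}\label{lattice}
Let $m\ge1$, and let $P$ be a probability measure on $\{2^{i/m}:i\in\mathbb Z\}$ with mass $q>0$ at a point $y\ge1$. If $Q$ is a probability measure with $Q(E_y)\le q/2$, then $d(P,Q)\ge cqy^{-2}e^{-15m}$, where $c$ is an absolute constant.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lattice}:}\\
Put $z=m\log_2(u/y)$, $\delta=1/(16y)$ and
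\[
\psi(u)=\frac{\sin^2\pi z}{\pi^2}\Big(\frac1{z^2}-\frac1{\delta^2}\Big).
\]
Then $\int\psi\,\ud P=q$. Also $\psi\le1_{E_y}$, since $|z|\le\delta$ implies $u\in E_y$. We have $\sin^2(\pi z)/(\pi z)^2=\int_{-1}^1(1-|s|)e^{2\pi \mathrm{i}sz}\ud s$ and $\sin^2\pi z=(1-\cos2\pi z)/2$. Hence $\psi$ is an integral of the functions $(u/y)^{\mathrm{i}\omega}$, $|\omega|\le2\pi m/\log2$, against a measure of total variation at most $1+\delta^{-2}$. Furthermore,
\[
\int t^{-\mathrm{i}\omega}k_u(t)\,\ud t=\Gamma(1-\mathrm{i}\omega)u^{\mathrm{i}\omega},\qquad
|\Gamma(1-\mathrm{i}\omega)|^2=\frac{\pi\omega}{\sinh\pi\omega}\ge e^{-\pi|\omega|}.
\]
As $\pi^2/\log2<15$, it follows that $\psi(u)=\int gk_u$ for some $g$ with $\|g\|_\infty\le Cy^2e^{15m}$. Finally, $q/2\le\int g\,(f_P-f_Q)\le2\|g\|_\infty d(P,Q)$. \hfill$\blacksquare$

\medskip
All three counterexamples have $\alpha_0=1$ and a base measure that favors $\alpha_1=3/4$. Let $\vartheta$ be a continuous probability density supported in $[-1/32,1/32]$, with $\vartheta(0)>0$. Put
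\begin{equation}\label{base}
h_0(u)=\frac12\int\vartheta(u-y+3/4)\,\ud Q_0(y)+\frac12h_1(u),
\end{equation}
where $h_1$ is a positive continuous density on $(0,\infty)$, to be chosen, with $h_1(u)=O(u)$ at zero. For small $\epsilon$,
\begin{equation}\label{peak}
H_0([y-3/4-\epsilon,y-3/4])\ge c\epsilon\,Q_0(\{y\}).
\end{equation}

We record two consequences. First, let $P$ be an $\epsilon$-reduction of $Q_0$ with atoms $u_1,\dots,u_N$, and let $v\le x\le1/2$. By \eqref{chi} and \eqref{klchi}, $\KL(Q_0,v\delta_{3/4}+(1-v)P)\le C(x^2+\epsilon)$. Lemmas \ref{mass} and \ref{lik}(ii) show that, with probability at least $1-1/\lambda$,
\begin{equation}\label{evid}
Z_n\ge c\epsilon\,G_{w,n}((0,x])\,e^{-\xi-\lambda\{Cn(x^2+\epsilon)+1\}}\prod_{i=1}^NH_0([u_i-3/4-\epsilon,u_i-3/4]).
\end{equation}
The constants in \eqref{peak} and \eqref{evid} do not depend on $h_1$.

Second, let $\mathcal G=\{|\alpha_1-1|<1/16\}$ and $A_y=[y-9/8,y-7/8]$. Call an atom $y\ge2$ of $Q_0$ \emph{isolated} if no other point of $\supp Q_0$ lies within distance $1/2$. For such $y$, the first term of \eqref{base} vanishes on $A_y$, and $E_y-\alpha_1\subset A_y$ on $\mathcal G$. Therefore
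\begin{equation}\label{floor}
Q(E_y)\le H(A_y)\ \text{ on }\mathcal G,\qquad E\,H(A_y)=H_0(A_y)\le\int_{A_y}h_1 .
\end{equation}

\medskip
\noindent{\bf Proof of Theorems \ref{main}(b) and \ref{thin}:}\\
Let $Q_0=Q^\circ$ and $q_j=Q^\circ(\{2^j\})$. Suppose that $x_n\to0$ and
\begin{equation}\label{xn}
G_{w,n}((0,x_n])\ge e^{-\sqrt n}
\end{equation}
along an infinite set of sample sizes, to which we restrict attention. For small $\epsilon$, the map $u\mapsto\min(u,2^{\lceil\log_2(1/\epsilon)\rceil})$ gives an $\epsilon$-reduction with $O(\log(1/\epsilon))$ atoms, each of $Q^\circ$-mass at least $c\epsilon^2$. So in \eqref{evid}, $c\epsilon e^{-\xi}$ times the product is at least $\exp(-\epsilon^{-C_1})$. Take $\epsilon=n^{-1/(C_1+1)}$ and $\lambda=\min(\log n,1/x_n)$. With probability tending to one,
\[
Z_n\ge e^{-n\tau_n},\qquad\tau_n=Cx_n+n^{-\gamma}\to0,
\]
where $C$ and $\gamma\in(0,1)$ do not depend on $h_1$.

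Let $j_n$ be the largest $j$ with $256^{-j}\ge\sqrt{\tau_n}$, and put $y_n=2^{j_n}\to\infty$. By Lemma \ref{lattice} with $m=1$, we have $d^2(Q^\circ,Q)\ge c\sqrt{\tau_n}$ on $\{Q(E_{y_n})\le q_{j_n}/2\}$. This set has vanishing posterior mass by Lemma \ref{lik}(iii). By \eqref{floor} and Markov's inequality, the rest of $\mathcal G$ has prior mass at most $(2/q_{j_n})\int_{A_{y_n}}h_1\le n\int_{A_{y_n}}h_1$. By Lemma \ref{lik}(i), $\Pi_n(\mathcal G\mid{\bf X}^n)\to0$ in probability provided that
\begin{equation}\label{need}
\int_{A_{y_n}}h_1\le e^{-n}\quad\text{for large }n .
\end{equation}

For Theorem \ref{thin}, note that $\liminf_nG_{w,n}((0,x])>0$ for each $x>0$. Hence \eqref{xn} holds for all large $n$ if $x_n\to0$ slowly enough. Each value of $y_n$ occurs finitely often, so $h_1$ can be chosen to satisfy \eqref{need}.

For Theorem \ref{main}(b), there are $\delta>0$ and infinitely many $l$ with $G_w([\underline w_l,l^{-\delta}])>e^{-l}$. Since $\underline w_{l^2}\le\underline w_l$, \eqref{xn} holds along $n=l^2$ with $x_n=n^{-\delta/2}$. Then $y_n\ge\tau_n^{-1/16}/2\ge n^{c}$ for large $n$. The density $h_1(u)\propto u\exp(-u^A)$ with $A>1/c$ satisfies \eqref{need}, and the resulting $H_0$ satisfies (R). \hfill$\blacksquare$

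\medskip
\noindent{\bf Proof of Theorem \ref{dpthm}(b):}\\
{\bf Step 1}: The true distribution. Let $m_1<m_2<\cdots$ be powers of two, each chosen large in terms of its predecessors, and put $n_k=2^{120m_k}$. Level $k$ of $Q_0$ consists of:
\begin{itemize}
\item one atom of mass $\ell_k=n_k^{-1/2}\log^4n_k$ at $\beta_k=2^{1/m_k}$;
\item $m_k^2$ \emph{far} atoms, each of mass $8^{-m_k}$, at the points $2^{i/m_k}$ with $m_k^2<i\le2m_k^2$.
\end{itemize}
The remaining mass, at least $1/2$, is placed at $2$. We require that the levels above $k$ contribute at most $n_k^{-4}$ to $\int(1+\log u)\ud Q_0$. Step 3 adds two further growth requirements. Then $\alpha_0=1$, $\int u\,\ud Q_0<\infty$, and all far atoms are isolated.

Define $H_0\in\mathcal H$ by \eqref{base}, with $h_1(u)\propto u(1+u)^{-A}$ and $A>5$. We now take $k$ large and write $m,n,\ell,\beta$ for $m_k,n_k,\ell_k,\beta_k$. The constants $C$ below do not depend on $A$.

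\smallskip
\noindent{\bf Step 2}: The denominator. Moving all levels above $k$ to the point $1$ gives an $n^{-4}$-reduction $P$. It is supported on $\{2^{i/m}\}$ and has at most $2m^2$ atoms. Every atom of $P$ other than $1$ has $Q_0$-mass at least $1/n$, and $h_0(1/4)>0$. Use \eqref{peak} and \eqref{evid} with $\epsilon=1/n$, $x=n^{-1/2}$ and $\lambda=\log n$. With probability tending to one,
\begin{equation}\label{den3}
Z_n\ge G_w(n^{-1/2})\,e^{-Cm^3}\ge e^{-C\log^4n}.
\end{equation}
The second inequality follows by summing the bound on $\Lambda$ over dyadic scales.

\smallskip
\noindent{\bf Step 3}: The data force $w$ to be small. Let $S$ consist of the point $2$ and the atoms of the levels below $k$, and put $\beta'=(1+\min S)/2$. We require that $\beta\le(1+\beta')/2$. Define
\[
\psi_0(u)=e^{-u}\prod_{y\in S}(e^{-u}-e^{-y})^2,\qquad\psi_1(u)=\psi_0(u)(e^{-u}-e^{-\beta'}).
\]
Both are polynomials in $e^{-u}$, and $e^{-ju}=\int_j^\infty k_u$. So there is $c_k\in(0,1)$, depending only on $S$, such that
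\[
\psi_0\ge c_k\text{ on }(0,\beta'],\qquad\psi_1(\beta)\ge c_k,\qquad
d(Q_0,Q)\ge c_k\Big|\int\psi_i\,\ud(Q-Q_0)\Big|\quad(i=0,1).
\]
We require that $\log n\ge3/c_k^2$. Both functions vanish on $S$ and are bounded in absolute value by $e^{-u}$. Hence the atoms other than $\beta$ contribute at most $\exp(-2^m)+n^{-4}$ to their integrals, and
\[
\int\psi_0\,\ud Q_0\le2\ell,\qquad\int\psi_1\,\ud Q_0\ge c_k\ell/2 .
\]
If $Q((0,\beta'))=0$, then $\int\psi_1\ud Q\le0$. If $Q((0,\beta'))\ge\ell\log n$, then $\int\psi_0\ud Q\ge3\ell$. In either case $d(Q_0,Q)\ge\ell/\log n$, that is, $nd^2(Q_0,Q)\ge\log^6n$. Outside these two sets, $\alpha_1<\beta'$ and so $w<\ell\log n=n^{-1/2}\log^5n$.

\smallskip
\noindent{\bf Step 4}: The data force mass near every far atom. Let $y$ be a far atom of level $k$, so that $2^m<y\le4^m$. If $Q(E_y)\le8^{-m}/2$, then Lemma \ref{lattice} and $d(Q_0,P)\le n^{-2}$ give $d(Q_0,Q)\ge2^{-30m}=n^{-1/4}$.

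\smallskip
\noindent{\bf Step 5}: Conclusion. By Lemma \ref{lik}(iii) and \eqref{den3}, the $m^2+2$ sets excluded in Steps 3 and 4 have vanishing total posterior mass. Let $B$ be the rest of $\mathcal G$. On $B$ we have $w<n^{-1/2}\log^5n$ and, by \eqref{floor}, $H(A_y)>8^{-m}/2$ for all $m^2$ far atoms $y$ of level $k$. The sets $A_y$ are disjoint, so the Dirichlet moment formula gives $E\prod_yH(A_y)\le\prod_yH_0(A_y)$. Also $H_0(A_y)=O(2^{-(A-1)m})$. By Markov's inequality and independence, for large $k$,
\[
\Pi_n(B)\le G_w(n^{-1/2}\log^5n)\,2^{-(A-5)m^3}.
\]
Passing from $n^{-1/2}\log^5n$ to $n^{-1/2}$ takes $O(\log\log n)$ halvings. The hypothesis on $\Lambda$ therefore gives $G_w(n^{-1/2}\log^5n)\le e^{Cm^3}G_w(n^{-1/2})$. By Lemma \ref{lik}(i) and \eqref{den3}, with probability tending to one,
\[
\Pi_n(B\mid{\bf X}^n)\le n\,e^{Cm^3}\,2^{-(A-5)m^3}.
\]
This tends to zero if $A$ is large enough. Thus the posterior mass of $\mathcal G$ tends to zero in probability along $(n_k)$. \hfill$\blacksquare$

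\end{document}
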